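# Sharp structural and dynamical stability of transonic steady states in the hydrodynamic semiconductor model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Mei and Zhang proved structural stability of smooth transonic steady states of the Euler–Poisson system for constant doping. We prove it for arbitrary bounded supersonic doping, in a weak norm of the doping, with an optimal $C^1$ estimate. We also show that smooth accelerating states are nonlinearly exponentially stable, while decelerating ones are unstable. For transonic shocks we find an index $D$ that replaces the known sufficient conditions. The shock is structurally stable exactly when $D\ne0$, nonlinearly stable when $D>0$, and nonlinearly unstable when $D<0$. All results hold for every relaxation time.

## 1. Setting and results

On $0<x<L$ consider
$$n_t+(nu)_x=0,\qquad (nu)_t+(nu^2+P(n))_x=nE-\alpha nu,\qquad E_x=n-b(x),\tag{1}$$
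where $\alpha=1/\tau\ge0$. Fix a current $J>0$. We assume that $P$ is smooth on $(0,\infty)$, that
$$c=\sqrt{P'}>0,\qquad \Gamma:=(nc)'/c>0,$$
and that $n_sc(n_s)=J$ for some sonic density $n_s$. This covers $P=Tn^\gamma$ with $\gamma\ge1$.

Steady states have $nu=J$ and
$$F(n)'=nE-\alpha J,\qquad E'=n-b,\qquad F(n)=P(n)+J^2/n.\tag{2}$$
Put $a=dF/dn=c^2-u^2$. A state is supersonic if $n<n_s$ (so $a<0$) and subsonic if $n>n_s$.

We write $\|\cdot\|$ for the supremum norm, $\omega_b$ for the modulus of continuity of $b$, and
$$\|b\|_*=\max_x\Big|\int_0^xb\,\Big|\le\|b\|_{L^1}.$$
For two solutions, $\Delta n=n_1-n_2$, and similarly for other quantities.

### 1.1. Previous results

**Smooth transonic states.** Existence for constant supersonic doping is due to Wei, Mei, Zhang and Zhang [WMZZ]. For $P=n$, Feng, Mei and Zhang [FMZ, Theorems 1.2–1.3] proved a Lipschitz estimate in $C^1\times C^2$ between two given states with *constant* dopings. Bae, Duan and Xie [BDX] treat steady multidimensional perturbations of accelerating states.

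I know of no result on the dynamical stability of these states for (1). For accelerating Euler flows in a nozzle, it was recently proved by Ohnawa and Suzuki [OS].

**Shocks at $x_0$.** For $\alpha=0$ and $0<b<n_s$, Luo, Rauch, Xie and Xin [LRXX] proved:

- structural stability if $E(x_0)>0$;
- nonlinear stability under $H^{17}$ perturbations if $E(x_0)>-\delta$, where $\delta$ depends on the solution;
- existence of linearly unstable examples.

[FMZ, Theorems 1.4–1.6] extends the first result to $\tau\gg1$ and nearly sonic doping. For negative $E(x_0)$ it constructs a growing linear mode on a shortened subsonic interval. Qu and Wang [QW] treat time-periodic shocks in the $C^1$ class, assuming $\alpha=0$, $E(x_0)>0$, weak electrostatic coupling and a restricted Mach number.

None of these works states a sharp criterion or proves nonlinear instability. The analogous stable/unstable dichotomy for nozzles goes back to Liu [Liu].

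### 1.2. Structural stability through the sonic point

A *continuous transonic state* is a continuous solution of (2) on $[0,L]$, with $n>0$, such that $n-n_s$ has exactly one zero $\xi\in(0,L)$ and changes sign there. It is *decelerating* if it is supersonic to the left of $\xi$, and *accelerating* otherwise. Let $x_{\rm sub},x_{\rm sup}\in\{0,L\}$ be its subsonic and supersonic endpoints.

For $\theta>0$, let $\mathcal S_\theta$ be the class of such states with measurable $b$ and
$$|\alpha|\le\theta^{-1},\quad 0\le b\le n_s-\theta,\quad \theta\le\xi\le L-\theta,\quad \theta\le n\le\theta^{-1},\quad |n-n_s|\ge\theta|x-\xi|.$$

**Theorem 1.**

(a) Every continuous transonic state with $b\ge0$ and $\sup b<n_s$ lies in some $\mathcal S_\theta$. Its density is Lipschitz. It is $C^1$ if $b$ is continuous, and smooth if $b$ is smooth.

(b) For two states in $\mathcal S_\theta$ of the same type, put
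$$\delta=\|\Delta b\|_*+|\Delta\alpha|+\min\big\{|\Delta n|(x_{\rm sub}),\ (|\Delta n|+|\Delta E|)(x_{\rm sup})\big\}.$$
Then, with $C=C(\theta,P,J,L)$,
$$|\Delta\xi|+\|\Delta n\|+\|\Delta E\|\le C\delta.\tag{3}$$
If $b_1,b_2$ are continuous, then also
$$\|\Delta n'\|+\|\Delta E'\|\le C\big(\delta+\|\Delta b\|+\omega_{b_1}(\delta)\big).\tag{4}$$

(c) Let state 1 lie in $\mathcal S_\theta$, and let $\alpha_2,b_2$ obey the bounds of that class. If $\|\Delta b\|_*+|\Delta\alpha|+|n_*-n_1(x_{\rm sub})|$ is small, there is exactly one state of the same type with data $\alpha_2,b_2$ and $n(x_{\rm sub})=n_*$. It satisfies the estimates in (b).

(d) The last term in (4) is necessary. For every $0<\sigma<1$ there are $L$, $b\in C^{0,\sigma}$ and pairs of states with doping $b$, in one class $\mathcal S_\theta$, such that $\delta\to0$ and $\|\Delta n'\|\ge\delta^\sigma/C>0$.

For constant dopings, $\omega_{b_1}=0$ and $E''=n'$, so (b) contains [FMZ, Theorems 1.2–1.3]. Estimate (3) also covers displaced junctions and rapidly oscillating dopings.

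### 1.3. Shocks

A *steady shock* consists of a supersonic solution $(n^{\rm up},E^{\rm up})$ of (2) on $[0,x_0]$ and a subsonic solution $(\bar n,\bar E)$ on $[x_0,L]$, with $F(n)$ and $E$ continuous at $x_0\in(0,L)$. Both branches extend slightly across $x_0$. Write $[n]=\bar n(x_0)-n^{\rm up}(x_0)>0$. As in [LRXX, FMZ], the boundary conditions are
$$(n,nu,E)|_{x=0}=(n_l,J,E_l),\qquad n|_{x=L}=n_r.\tag{5}$$

Let $\psi$ solve the linearized steady equation
$$(\bar a\psi')'=\bar E\psi'+\bar n\psi\tag{6}$$
with $\psi(x_0)=1$ and $\psi'(L)=0$. Define the index
$$D=\bar E(x_0)-\bar a(x_0)\psi'(x_0).$$

Call the shock *structurally stable* if the following holds. When $(\alpha,b,n_l,E_l,n_r)$ changes by a small amount $\delta$, with $b$ measured in $\|\cdot\|_*$, there is exactly one steady shock located in a fixed neighbourhood of $x_0$, and its position and branches change by $O(\delta)$.

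For time-dependent solutions, let $\varepsilon(t)$ be the $C^1$ distance of $(n,u)(t)$ from the steady state. With a shock at $s(t)$, it is the sum of $|s-x_0|$ and the $C^1$ distances to the two branches on $[0,s]$ and $[s,L]$. Data are *compatible* if they satisfy the Poisson equation and, to first order, the boundary and Rankine–Hugoniot conditions. A state is *exponentially stable* if all compatible data with small $\varepsilon(0)$ give global solutions with $\varepsilon(t)\le Ce^{-\nu t}\varepsilon(0)$, for some $\nu>0$.

**Theorem 2.** Consider any steady shock, with $\alpha\ge0$ and $b$ bounded. In (c) and (d), let $b$ be smooth.

(a) The shock is structurally stable if and only if $D\neq0$.

(b) In $\operatorname{Re}\lambda\ge0$, the linearized problem has no eigenvalue if $D>0$, and only $\lambda=0$ if $D=0$. If $D<0$ it has exactly one, which is real and positive.

(c) If $D>0$, the shock is exponentially stable.

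(d) If $D<0$, it is nonlinearly unstable. There are $r,C>0$ and, for each small $\sigma>0$, compatible data with $\varepsilon(0)\le C\sigma$ such that $|s(t)-x_0|\ge r$ at some time $t\le C\log(1/\sigma)$.

(e) If $b>0$, then
$$\bar E(x_0)\ge-\int_{x_0}^L\bar n\ \Longrightarrow\ D>0,\qquad \bar E(x_0)\le-(L-x_0)\,\bar n(x_0)\ \Longrightarrow\ D<0.$$

I do not decide the nonlinear dynamics when $D=0$. For a given subsonic trajectory, this occurs for at most one length $L$.

### 1.4. Dynamics of smooth transonic states

**Theorem 3.** Let $b$ be smooth, $0\le b<n_s$, and $\alpha\ge0$.

(a) Every accelerating state is exponentially stable. Here $nu$ and $E$ are prescribed at the subsonic inlet, and nothing is prescribed at the supersonic exit.

(b) Every decelerating state is unstable under (5). There are smooth compatible data, arbitrarily close to it in $C^1$, whose $C^1$ solution breaks down in finite time.

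### 1.5. Tools quoted

We use the classical local theory of Li and Yu [LY] for noncharacteristic boundaries and Lax shocks, in the following form. Compatible data with small $\varepsilon(0)$ give a unique (piecewise) $C^1$ solution, which continues while $\varepsilon(t)$ stays small. For each $T$, we have $\varepsilon(t)\le C_T\varepsilon(0)$ on $[0,T]$ if $\varepsilon(0)$ is small enough. This theory applies to the diagonal system for the two Riemann invariants and $E$, which satisfies $E_t+uE_x=J-bu$.

The use of $E-\bar E$ as unknown and the weighted energy for $\alpha=0$ come from [LRXX]. The instability proofs use Chetaev's idea of an indefinite Lyapunov function and Lax's Riccati argument [Lax].

## 2. Proof of Theorem 1

The map $(x,E,\alpha)\mapsto(L-x,-E,-\alpha)$ exchanges the two types and changes $\|\cdot\|_*$ by at most a factor $2$. It therefore suffices to treat decelerating states, provided we allow $\alpha$ of either sign in this section.

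Since $a(n_s)=0<a'(n_s)$, the variable
$$z=\operatorname{sgn}(n-n_s)\Big(2\int_{n_s}^n\frac{a(r)}r\,dr\Big)^{1/2}$$
is a smooth function of $n$ with positive derivative. Let $n=\mathfrak n(z)$ be its inverse. With $e=E-\alpha J/n_s$, system (2) becomes
$$zz'=e+g(z),\qquad e'=\mathfrak n(z)-b,\qquad g(z)=\alpha J\Big(\frac1{n_s}-\frac1{\mathfrak n(z)}\Big).\tag{7}$$
The $C^1$ function $F(n(x))$ has a minimum at $\xi$, so $e(\xi)=0$.

On either side of $\xi$ put $x=\xi\pm y$, $v=\pm z$ and $f=\pm e$. Then
$$vv'=f+g(v),\quad f'=\ell(v)+\beta(y),\quad v(0)=f(0)=0,\quad v>0\ \text{ for }y>0.\tag{8}$$
Here $\ell(v)=\mathfrak n(\pm v)-n_s$ and $\beta=n_s-b(\xi\pm y)\in[\theta,n_s]$. On the left side, $g(v)$ stands for $-g(-v)$. The number $\gamma=g'(0)$ is the same on both sides. Write $\gamma^\pm=\max(\pm\gamma,0)$.

**Lemma 4.** There are $y_0\in(0,\theta/2)$ and $k,C>0$, depending only on $\theta,P,J$, such that (8) has a unique solution on $[0,y_0]$. It satisfies
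$$v\ge(\gamma^++k)y,\qquad |v'|\le C,\qquad \theta y/2\le f\le Cy.\tag{9}$$
Two solutions satisfy
$$\|\Delta v\|+\|\Delta f\|\le C(\|\Delta\beta\|_*+|\Delta\alpha|),\qquad \|\Delta v'\|\le C(\|\Delta\beta\|+|\Delta\alpha|).\tag{10}$$
Finally, $\omega_{v'}(d)\le C(d+\omega_\beta(d))$ on $(0,y_0]$.

*Proof.* **Bounds and existence.** While $v$ is small, $|(v^2)'|\le C$, so $v\le C\sqrt y$. For small $y_0$ this gives the bounds on $f$, and
$$v'=f/v+G(v),\qquad G(v)=g(v)/v=\gamma+O(\sqrt{y_0}).$$
Choose $k$ so that $(\gamma^++k)(\gamma^-+2k)\le\theta/2$ for all admissible $\alpha$. This is possible because $\gamma^+\gamma^-=0$. Take $y_0$ so small that $|G(v)-\gamma|$ and $|g'(v)-\gamma|$ are at most $k/2$.

Wherever $v<(\gamma^++k)y$, we have $v'\ge\gamma^-+2k+\gamma-k=\gamma^++k$. Hence $v\ge(\gamma^++k)y$ throughout, and then $|v'|\le C$. The same bounds hold for the regular problem with small $v(0)>0$. Letting $v(0)\to0$ gives existence by Arzelà–Ascoli.

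**Comparison.** Label the solutions so that $\gamma_1\le\gamma_2$. Almost everywhere,
$$\Big|\frac{v_1^2-v_2^2}2\Big|'\le|\Delta f|+(\gamma_1^++k/2)|\Delta v|+C|\Delta\alpha|\,y,$$
while $|v_1^2-v_2^2|/2\ge(\gamma_1^++k)y|\Delta v|$.

For $j=0,1$ let $X_j=\sup|\Delta v|/y^j$ and $F_j=\sup|\Delta f|/y^j$, which are finite by (9). Integration gives
$$(k/2)X_j\le F_j+C|\Delta\alpha|.$$
The second equation in (8) gives
$$F_0\le Cy_0X_0+\|\Delta\beta\|_*,\qquad F_1\le Cy_0X_1+\|\Delta\beta\|.$$
Shrinking $y_0$ absorbs the $X_j$ terms. Moreover $v'=f/v+G(v)$ gives $|\Delta v'|\le C(X_1+F_1+|\Delta\alpha|)$. This proves (10) and uniqueness.

The comparison used only $v_i\ge(\gamma_i^++k)y$ and $v_i+|f_i|\le Cy$. It is valid on every shorter interval $[0,y_2]$.

**Modulus of continuity.** Given $y_1<y_2$, put $\lambda=y_1/y_2$ and
$$\tilde v(y)=v(\lambda y)/\lambda,\qquad \tilde f=\big(f(\lambda y)+g(\lambda\tilde v)\big)/\lambda-g(\tilde v).$$
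This pair obeys the bounds just mentioned. It solves (8) with $\tilde\beta(y)=\beta(\lambda y)+O((1-\lambda)y)$. Since $\tilde v'(y_2)=v'(y_1)$, estimate (10) on $[0,y_2]$ gives the last claim. ∎

**Proof of (a).** By (9), the state is Lipschitz and belongs to some $\mathcal S_\theta$. Each class is bounded in $W^{1,\infty}$.

If $b$ is continuous, $v'$ has a limit at $0$ on each side. Both limits equal the positive root $p_+$ of $p^2=\gamma p+n_s-b(\xi)$, so $z\in C^1$.

If $b$ is smooth, consider the vector field
$$(\dot x,\dot z,\dot e)=\big(z,\ e+g(z),\ z(\mathfrak n(z)-b(x))\big).$$
At the equilibrium $(\xi,0,0)$ its eigenvalues are $0$ and the two roots $p_-<0<p_+$. The eigenvector for $p_+$ is $(1,p_+,n_s-b(\xi))$. By the unstable manifold theorem, the unstable curve is a smooth graph over $x$ and depends smoothly on $\xi$. It solves (7), so by uniqueness it is our state.

**Prescribed sonic point.** With $M=E+\int_0^xb$, system (2) reads
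$$n'=\frac{n\,(M-\int_0^xb)-\alpha J}{a(n)},\qquad M'=n.\tag{11}$$
Let state 1 lie in $\mathcal S_\theta$, let $\alpha_2,b_2$ obey the bounds of that class, and let $\delta'=\|\Delta b\|_*+|\Delta\alpha|+|\Delta\xi|$ be small.

Lemma 4 gives a unique solution near $\xi_2$. Since $\|\Delta\beta\|_*\le C\delta'$ and both solutions are Lipschitz, they differ by $O(\delta')$ on $|x-\xi_1|\le y_0/2$. Outside this interval, (11) is uniformly regular near state 1. Gronwall's inequality therefore extends state 2 to $[0,L]$, in a class $\mathcal S_{\theta'}$ with $\theta'=\theta'(\theta)$, and
$$\|\Delta n\|+\|\Delta E\|\le C\delta'.\tag{12}$$
By boundedness, (12) holds for any two decelerating members of $\mathcal S_\theta$.

**The boundary data control $\xi$.** Take two states in $\mathcal S_\theta$ with the same $\alpha,b$ and with $d=\xi_2-\xi_1>0$. We claim
$$\Delta n(L)\ge d/C,\qquad (|\Delta n|+|\Delta E|)(0)\ge d/C.\tag{13}$$

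At $\xi_2$ we have $\Delta z\ge d/C$ and $\Delta e\ge\theta d$. To the right of $\xi_2$, as long as $\Delta z>0$, the difference $\Delta e$ increases and
$$z_1(\Delta z)'=\Delta e-\frac{e_2}{z_2}\Delta z+z_1\big(G(z_1)-G(z_2)\big)\ge\theta d-C\Delta z.$$
So $\Delta z$ stays above a fixed multiple of $d$. This proves the first inequality.

For the second, Gronwall's inequality on $[0,\xi_1-r]$ shows that a lower bound at $\xi_1-r$ suffices, for one fixed small $r$.

- If $d\le y_0$, then $\Delta e(\xi_1)\ge\theta d/2$ by (9), and $|\Delta e'|=|\Delta n|\le Cd$ by (12).
- If $d>y_0$, then $\Delta n(\xi_1)\ge\theta y_0$, and $|\Delta n'|\le C$.

In both cases the lower bound persists to $\xi_1-r$.

**Proof of (b).** We may assume that $\delta$ is small. Let state 3 have data $(\alpha_2,b_2,\xi_1)$. By (12), it is within $C\delta$ of state 1. Applying (13) to states 3 and 2 gives $|\Delta\xi|\le C\delta$, and (12) then gives (3).

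Away from $\xi_1$, (4) follows from the equations. Near $\xi_1$, with $d=\xi_2-\xi_1$, write
$$\Delta z'(x)=[z_1'(x)-z_1'(x-d)]+[z_1'(x-d)-z_2'(x)].$$
Lemma 4 bounds both brackets by $C(\delta+\|\Delta b\|+\omega_{b_1}(C\delta))$. Subadditivity of $\omega_{b_1}$ gives (4).

**Proof of (c).** For the data $\alpha_2,b_2$, the map $\xi\mapsto n(L)$ is defined and continuous on a fixed neighbourhood of $\xi_1$. By (13), it decreases at rate at least $1/C$. By (12), its value at $\xi_1$ is close to $n_*$. The intermediate value theorem gives existence in $\mathcal S_{\theta'}$. Uniqueness follows from (a) and (13).

**Proof of (d).** Take $\alpha=0$, $0<\beta_0<n_s$, and $b=n_s-\beta_0-((x-\xi_1)^+)^\sigma$ on a short interval. Integrating (8) gives
$$f=\beta_0y+\frac{y^{1+\sigma}}{1+\sigma}+O(y^2),\qquad v^2=\beta_0y^2+\frac{2y^{2+\sigma}}{(1+\sigma)(2+\sigma)}+O(y^3).$$
Hence
$$z_1'(\xi_1+d)=\sqrt{\beta_0}+\frac{d^\sigma}{(2+\sigma)\sqrt{\beta_0}}+o(d^\sigma).$$
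The state with sonic point $\xi_1+d$ has
$$z_2'(\xi_1+d)=\sqrt{\beta_0+d^\sigma}=\sqrt{\beta_0}+\frac{d^\sigma}{2\sqrt{\beta_0}}+o(d^\sigma).$$
Thus $\|\Delta n'\|\ge d^\sigma/C$, while $\delta\asymp d$ by (12) and (13). ∎

## 3. The shock index: Theorem 2(a), (b), (e)

We omit bars in this section. Since $an'/n=E-\alpha u$,
$$w:=\exp\Big(-\int_{x_0}^x\frac Ea\Big)=\frac{n(x_0)}n\exp\Big(-\alpha\int_{x_0}^x\frac ua\Big).$$
Equation (6) is $(wa\psi')'=wn\psi$. Solving backwards from $L$ shows that $\psi$ exists uniquely, is positive, and is strictly decreasing.

**Proof of (e).** First,
$$D-E(x_0)=\int_{x_0}^Lwn\psi<(L-x_0)\,n(x_0).$$
Second, $(E\psi-a\psi')'=-b\psi$, so
$$D=E(L)\psi(L)+\int_{x_0}^Lb\psi>\psi(L)\Big(E(L)+\int_{x_0}^Lb\Big)=\psi(L)\Big(E(x_0)+\int_{x_0}^Ln\Big).$$
These two inequalities prove (e).

By the Dirichlet principle, $D-E(x_0)$ is the minimum of $\int_{x_0}^Lw(a\phi'^2+n\phi^2)$ over $\phi(x_0)=1$. So $D$ increases strictly with $L$ and vanishes for at most one length.

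**Proof of (a).** Let $\mathcal R(s)$ be the exit density obtained by placing the shock at $s$ and solving (11) from the inflow data. It is $C^1$ in $s$ and Lipschitz in the data.

The variation $V=\partial_sE$ of the downstream field solves (6). Differentiating the two jump conditions gives $V=-[n]$ and $aV'=-[n]E$ at $x_0$. The Wronskian $wa(V'\psi-V\psi')$ is constant, so
$$\mathcal R'(x_0)=V'(L)=-\frac{[n]\,D}{(wa\psi)(L)}.$$
The linear system for $(V,aV')$ also shows that $\mathcal R'$ is jointly continuous in $s$ and the data.

If $D\ne0$, then $\mathcal R'$ stays away from zero locally. The equation $\mathcal R(s)=n_r$ then has exactly one nearby root, at distance $O(\delta)$ from $x_0$. The branches change by $O(\delta)$ by (11).

If $D=0$, change only the exit datum to $\mathcal R(s)$. This is a change of size $o(|s-x_0|)$, and it admits a shock at $s$. So structural stability fails.

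**Proof of (b).** The linearized problem of [LRXX, FMZ], which is also derived in Sections 4 and 5, is
$$V_{tt}+2(uV_t)_x-(aV_x)_x+EV_x+nV+\alpha V_t=0,$$
with $aV_x=2uV_t+EV$ at $x_0$ and $V_x=0$ at $L$.

Substitute $V=\exp(\lambda t+\lambda\int_{x_0}^xu/a)\,\phi(x)$. Using $u'+Eu/a=\alpha u^2/a$, we obtain
$$(wa\phi')'=w\big(n+(\lambda^2+\alpha\lambda)c^2/a\big)\phi,$$
with $a\phi'=(E+\lambda u)\phi$ at $x_0$ and $a\phi'=-\lambda u\phi$ at $L$. An eigenfunction has $\phi(x_0)\neq0$ and $Q_\lambda(\phi)=0$, where
$$Q_\lambda(\phi)=\int_{x_0}^Lw\Big(a|\phi'|^2+\Big(n+(\lambda^2+\alpha\lambda)\frac{c^2}a\Big)|\phi|^2\Big)+\big((E+\lambda u)|\phi|^2\big)(x_0)+\lambda\big(wu|\phi|^2\big)(L).$$
If $\operatorname{Re}\lambda\ge0$, the imaginary part of $Q_\lambda(\phi)$ is a positive multiple of $\operatorname{Im}\lambda$. So $\lambda$ is real.

For $\lambda\ge0$, let $D(\lambda)=\min\{Q_\lambda(\phi):\phi(x_0)=1\}$. The minimizer is the unique solution of the equation with $\phi(x_0)=1$ and the condition at $L$. Integration by parts gives $D(\lambda)=(E+\lambda u-a\phi')(x_0)$. Thus $\lambda$ is an eigenvalue exactly when $D(\lambda)=0$.

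The function $D(\lambda)$ is continuous and strictly increasing, with $D(0)=D$ and $D(\lambda)\ge D+\lambda u(x_0)$. This proves (b). ∎

**Remark.** A negative field at the shock, however large, does not by itself imply instability. Fix $P=n$, $J$, $L$, $\alpha$, a smooth $b>0$, and any $M>0$. Take $E(x_0)=-M$, $n(x_0)=K$ and $x_0=L-2M/K$, with $K$ large.

Downstream, $(\log n)'$ is bounded independently of $K$, so $n\ge K/2$ and $\int_{x_0}^Ln\ge M$. Upstream, $u(x_0)=K/J$ and $(u-1/u)u'=E-\alpha u$. So $u'$ is bounded independently of $K$, and the flow is supersonic on $[0,x_0]$. By (e), $D>0$.

## 4. Nonlinear identities

Let $(\bar n,\bar u,\bar E)$ be a smooth steady solution, either a shock branch or a smooth transonic state. Consider a $C^1$ solution with $\varepsilon(t)\le\varepsilon_0$ on $[0,T]$. Constants do not depend on $T$, and $\varepsilon_0$ is always chosen last.

Put $m=nu$, $A=c(n)^2-u^2$ and $V=E-\bar E$. Mass conservation and the inlet conditions give
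$$V_x=n-\bar n,\qquad V_t=J-m.$$
So $V\in C^2$. Let $\rho(t)=\sup_x(|V|+|V_t|+|V_x|)$.

### 4.1. Two multipliers

The momentum equation is exactly
$$V_{tt}+2uV_{xt}-AV_{xx}=A\bar n'-nE+\alpha m.$$
The right side equals $(\bar a'-\bar E)V_x-(2\bar u'+\alpha)V_t-\bar nV$, up to terms quadratic in $(V,V_t,V_x)$.

Let $\psi>0$ solve (6) on an interval $I$. Put
$$Z=V/\psi,\qquad \mathbf Z=(Z,Z_t,Z_x),\qquad N(t)=\|\mathbf Z\|_{L^2(I)}.$$
By (6), the linear term in $Z$ cancels:
$$Z_{tt}+2uZ_{xt}-AZ_{xx}=\kappa_1Z_x-\kappa_0Z_t+O(|\mathbf Z|^2),$$
where
$$\kappa_1=\bar a'-\bar E+2\bar a\psi'/\psi,\qquad \kappa_0=\alpha+2\bar u'+2\bar u\psi'/\psi.$$
Denote the left side by $\Box Z$, and set
$$\mathcal E=Z_t^2+AZ_x^2,\qquad \mathcal F=2Z_t(uZ_t-AZ_x),\qquad \mathcal G=2Z_x(Z_t+uZ_x).$$
For any weight $\mu(x)$, direct differentiation gives
$$(\mu\mathcal E)_t+(\mu\mathcal F)_x=2\mu Z_t\Box Z+\mu A_tZ_x^2+2(\mu u)_xZ_t^2-2(\mu A)_xZ_xZ_t,$$
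$$\mathcal G_t-\mathcal E_x=2Z_x\Box Z+(2u_t-A_x)Z_x^2.$$

For a continuous function $j(x)$ and a constant $k>0$, take
$$\mu=\text{const}\cdot\frac{\psi^2}{\bar n}\exp\Big(-\alpha\int\bar uj\Big),\qquad \chi=e^{k(x-L)}.$$
Using $\bar a\bar n'/\bar n=\bar E-\alpha\bar u$, we obtain
$$(\mu\mathcal E)_t+(\mu\mathcal F)_x=-2\alpha\mu\big[(1+\bar u^2j)Z_t^2+\bar u(1-\bar aj)Z_xZ_t\big]+O(\varepsilon|\mathbf Z|^2),\tag{14}$$
$$(\chi\mathcal G)_t-(\chi\mathcal E)_x=\chi\big[(2\kappa_1-\bar a'-k\bar a)Z_x^2-2\kappa_0Z_xZ_t-kZ_t^2\big]+O(\varepsilon|\mathbf Z|^2).\tag{15}$$

### 4.2. Derivatives along characteristics

Let $R_\pm=u\pm\int^nc(r)\,dr/r$, $\lambda_\pm=u\pm c$, $\partial_\pm=\partial_t+\lambda_\pm\partial_x$ and $r_\pm=R_\pm-\bar R_\pm$. Since $\partial_\pm R_\pm=E-\alpha u$,
$$\partial_\pm r_\pm=V-\alpha(u-\bar u)-(\lambda_\pm-\bar\lambda_\pm)\bar R_\pm',\qquad V_t+uV_x=-\bar n(u-\bar u).\tag{16}$$

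Put $p_\pm=\partial_xr_\pm$ and differentiate the first equation in $x$. For $C^1$ solutions the result is valid along characteristics, as one sees by integrating the equation for difference quotients and passing to the limit. Since $\partial\lambda_\pm/\partial R_\pm=\Gamma/2$,
$$\partial_\pm p_\pm=-d_\pm p_\pm+\ell_\pm p_\mp+O(\rho+\varepsilon^2),\qquad d_\pm=\bar\lambda_\pm'+\tfrac12\bar\Gamma\bar R_\pm'+\tfrac12\alpha,$$
with smooth functions $\ell_\pm(x)$.

By (16), $\partial_\pm r_\mp=\pm2\bar c\,p_\mp+O(\rho)$. So the variables $Y_\pm=p_\pm\mp\ell_\pm r_\mp/(2\bar c)$ decouple:
$$\partial_\pm Y_\pm=-d_\pm Y_\pm+O(\rho+\varepsilon^2).\tag{17}$$
Also $\partial_tR_\pm=-\bar\lambda_\pm Y_\pm+O(\rho)$, which gives
$$n_t=-\frac{\bar n}{2\bar c}(\bar\lambda_+Y_+-\bar\lambda_-Y_-)+O(\rho),\qquad m_t=-\frac{\bar n}{2\bar c}(\bar\lambda_+^2Y_+-\bar\lambda_-^2Y_-)+O(\rho).\tag{18}$$

### 4.3. Closing the estimates

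Write $\langle f\rangle=\sup_{t\le T}e^{\nu t}\|f(t)\|$. Since $\mathbf Z$ is $C\varepsilon$-Lipschitz in $x$,
$$\sup_I|\mathbf Z|\le\delta\varepsilon+C_\delta N\quad\text{for every }\delta>0.\tag{19}$$
In each application we shall prove, for all small $\nu\ge0$ and every $\delta>0$,
$$\langle Y_\pm\rangle\le C\varepsilon(0)+C\langle\rho+\varepsilon^2\rangle,\qquad \langle\rho\rangle\le C\varepsilon(0)+\delta\langle\varepsilon\rangle+C_\delta\langle N\rangle.\tag{20}$$
In both applications $\varepsilon\le C(\rho+\|Y_+\|+\|Y_-\|)$. Taking $\delta$ and $\varepsilon_0$ small then gives
$$\langle\varepsilon\rangle\le C\varepsilon(0)+C\langle N\rangle.\tag{21}$$
If moreover $N(t)\le Ce^{-\nu t}N(0)$ with $\nu>0$, then (21) and a continuity argument give global existence and exponential stability.

## 5. Shock dynamics: Theorem 2(c), (d)

Upstream, (16) is a homogeneous linear system for $(r_+,r_-,V)$ with bounded coefficients, speeds bounded below, and zero inflow data. So the upstream perturbation vanishes after a fixed time $T_0$, and it stays zero if it is zero initially. By the local theory, $\varepsilon\le C\varepsilon(0)$ on $[0,T_0]$. We may therefore assume that the upstream flow is unperturbed, and work on $I=[s(t),L]$ with the $\psi$ that defines $D$.

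**Boundary conditions.** At $L$ we have $Z_x=0$, because $V_x=\psi'=0$ there. At $x=s(t)$ the jump conditions are
$$V=E^{\rm up}-\bar E,\qquad (n-n^{\rm up})s'=-V_t,\qquad \frac{m^2}n+P(n)-F(n^{\rm up})=\frac{V_t^2}{n-n^{\rm up}}.$$
The first makes $s$ a smooth function of $V(t,s)$, with $s-x_0=-V/[n]+O(V^2)$. The second gives $s'=O(\rho)$.

The third is then a smooth relation between $V,V_t,V_x$. Since $(F(\bar n)-F(n^{\rm up}))'=[n]\bar E$ at $x_0$, its linear part is $\bar aV_x-2\bar uV_t-\bar EV$. Hence
$$\bar aZ_x=2\bar uZ_t+DZ+O(|\mathbf Z|^2)\quad\text{at }x=s(t).\tag{22}$$
Differentiating the same smooth relation along the shock gives
$$\bar an_t+2\bar um_t=O(\rho)\quad\text{at }x=s(t).\tag{23}$$
Put $\zeta(t)=Z(t,s(t))$. Then $|\zeta|\asymp|s-x_0|$ and $N^2\asymp\int_I\mathcal E+\zeta^2$.

**A strict Lyapunov functional.** Take $j=1/\bar a$ and $\mu=w\psi^2$. The main term in (14) is then nonpositive. Fix $k$ so large that the quadratic form in (15) is negative definite. Define
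$$H=\int_s^L(\mu\mathcal E+\eta\chi\mathcal G)\,dx+D\zeta^2,$$
with $\eta>0$ so small that the integrand is comparable to $\mathcal E$ and $\eta\le(\mu\bar u)(L)$.

We compute $H'$ from (14) and (15). The endpoint $L$ contributes $(\eta-2\mu u)Z_t^2\le0$. The motion of the shock contributes $O(\varepsilon|\mathbf Z(t,s)|^2)$. At the shock, $\mu=1+O(\varepsilon)$ and (22) gives
$$\mu\mathcal F=-2\bar uZ_t^2-(D\zeta^2)'+O(\varepsilon|\mathbf Z|^2).$$
The remaining flux there contributes $-\eta\chi\mathcal E$. Therefore
$$H'\le-C^{-1}\Big(\int_I\mathcal E+\mathcal E(t,s)\Big)+C\varepsilon\big(N^2+|\mathbf Z(t,s)|^2\big).$$
If $D\ne0$, then (22) gives $|\mathbf Z(t,s)|^2\le C\mathcal E(t,s)$. So, for either sign of $D$,
$$H'\le-N^2/C.\tag{24}$$

**The $C^1$ estimate.** Omit bars on coefficients, and put $\Omega_\pm=n\lambda_\pm^2(w/c)^{1/2}$. The steady equations give
$$\lambda_\pm'=(-\lambda_\pm\pm\Gamma c)\frac{n'}n,\quad R_\pm'=-\lambda_\mp\frac{n'}n,\quad \frac{c_x}c=(\Gamma-1)\frac{n'}n,\quad \frac{w'}w=-\frac{n'}n-\frac{\alpha u}a.$$
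Substituting these and using $a=-\lambda_+\lambda_-$, we find
$$d_\pm-\lambda_\pm\frac{\Omega_\pm'}{\Omega_\pm}=\frac{\alpha c}{2|\lambda_\mp|}\ge0.$$
By (17), $|\Omega_\pm Y_\pm|$ therefore grows along its characteristic at rate at most $C(\rho+\varepsilon^2)$.

Now insert (18) into $n_t(t,L)=0$ and into (23). Since $a+2u\lambda_\pm=\lambda_\pm^2$, this gives
$$\Omega_-Y_-=\frac{\lambda_-}{\lambda_+}\Omega_+Y_++O(\rho)\ \text{ at }L,\qquad \Omega_+Y_+=\frac{\lambda_-}{\lambda_+}\Omega_-Y_-+O(\rho)\ \text{ at }s(t).$$
Both reflection coefficients have modulus $(c-u)/(c+u)\le\vartheta<1$.

Every backward characteristic reaches a boundary or $t=0$ within a fixed time $T_*$. So $K(t)=\max_\pm\|\Omega_\pm Y_\pm(t)\|$ satisfies
$$K(t)\le K(0)\mathbf 1_{t\le T_*}+\sup_{[(t-T_*)^+,\,t]}\big(\vartheta K+C\rho+C\varepsilon^2\big).$$
When $\vartheta e^{\nu T_*}<1$, this gives the first half of (20). The second half follows from (19). Hence (21) holds.

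**Proof of (c).** If $D>0$, then $H\asymp N^2$. By (24), $N$ decays exponentially, and Section 4.3 applies. ∎

**Proof of (d).** Let $D<0$. Let $E^\sigma$ be the downstream field of the steady shock placed at $x_0+\sigma$ with the same inflow data. Put
$$Z^\sigma=(E^\sigma-\bar E)/\psi,\qquad \zeta_0=Z^\sigma(x_0+\sigma)=-[n]\sigma+O(\sigma^2).$$
Let $\varphi\in C_c^\infty(-1,1)$ equal $1$ near $0$. Choose $s(0)=x_0+\sigma$, unperturbed upstream data, and
$$Z(0,x)=\zeta_0+\varphi\Big(\frac{x-s(0)}h\Big)(Z^\sigma-\zeta_0),\qquad Z_t(0,x)=0.$$
That is, $n=\bar n+(\psi Z)_x$ and $m=J$. These data coincide with a steady shock near $s(0)$. At $L$ they satisfy $n=n_r$ and $m_x=0$. So they are compatible.

The derivative $Z_x$ is supported on an interval of length $h$, and $|Z_x|\le C\sigma$ uniformly in $h$. For a fixed small $h$,
$$H(0)\le Ch\sigma^2-|D|\zeta_0^2\le-\sigma^2/C,\qquad \varepsilon(0)\le C\sigma.$$

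While $\varepsilon\le\varepsilon_0$, we have $-H\le|D|\zeta^2\le CN^2$. So (24) gives
$$C\varepsilon_0^2\ge-H(t)\ge\sigma^2e^{t/C}/C.$$
Thus $\varepsilon$ first reaches $\varepsilon_0$ at a time $T\le C\log(1/\sigma)$.

On $[0,T]$, the inequality $H<0$ forces $N\le C|\zeta|\le C|s-x_0|$. Estimate (21) with $\nu=0$ now gives
$$\varepsilon_0\le C\sigma+C\sup_{t\le T}|s(t)-x_0|.$$
Since $\varepsilon_0$ is independent of $\sigma$, this proves (d). ∎

## 6. Proof of Theorem 3

The steady state is smooth by Theorem 1(a), and $\bar n'(\xi)\ne0$.

### 6.1. Accelerating states

Here $\bar a>0$ on $[0,\xi)$, $\bar a<0$ on $(\xi,L]$, $\bar a'(\xi)<0$ and $\bar E(\xi)=\alpha\bar u(\xi)\ge0$.

**A positive solution of (6).** By Section 2, the steady field $E(x;\xi)$ is smooth in $(x,\xi)$ near the sonic point. So $\psi=-\partial_\xi E$ solves (6) there. Differentiating $E(\xi;\xi)=\alpha J/n_s$ gives $\psi(\xi)=n_s-b(\xi)>0$. Extend $\psi$ to $[0,\xi)$ by (6).

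At $\xi$, equation (6) reads $(\bar a'-\bar E)\psi'=\bar n\psi$, so $\psi'(\xi)<0$. If $\psi'$ had a largest zero in $[0,\xi)$, then $\psi>0$ and $\psi''\le0$ there, contradicting (6). So $\psi>0$ on $[0,\xi]$ and slightly beyond.

**Decay of $N$.** At $\xi$ we have $2\kappa_1-\bar a'=\bar a'-2\bar E<0$. Therefore $2\kappa_1-\bar a'-k\bar a\le-1/C$ on $[0,\xi]$, uniformly for large $k$. Fix $k$ so large that the form in (15) is negative definite on $[0,\xi]$, and hence slightly beyond.

For small $h>0$, take
$$I=[0,\xi+h],\qquad j=1/\max(\bar a,h),\qquad \mu(\xi)=1.$$
The set $U=\{x\in I:\bar a<h\}$ lies within distance $Ch$ of $\xi$. So, uniformly in $h$,
$$\mu\asymp1\ \text{ on }U,\qquad \mu\ge1/C\ \text{ and }\ \mu\bar a\ge-Ch\ \text{ on }I.$$
The main term in (14) is nonpositive off $U$. On $U$ we have $j=1/h$ and $|1-\bar aj|\le C$, so this term is at most $ChZ_x^2$.

Let $H=\int_I(\mu\mathcal E+\eta\chi\mathcal G)$. Choose first $\eta$ small, then $h\ll\eta$, and finally $\varepsilon_0$. We have
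$$\mu\mathcal E+\eta\chi\mathcal G\ge(\mu-\eta\chi/u)Z_t^2+(\mu A+\eta\chi u)Z_x^2.$$
Since $Z(t,0)=0$, Poincaré's inequality gives $H\asymp N^2$.

The flux $\Phi=\mu\mathcal F-\eta\chi\mathcal E$ equals $-\eta\chi AZ_x^2\le0$ at $x=0$. At $\xi+h$ we have $-Ch\le A<0$, and
$$\Phi=(2\mu u-\eta\chi)Z_t^2+2\mu|A|Z_xZ_t+\eta\chi|A|Z_x^2\ge0,$$
because $\mu^2|A|\le\eta\chi(2\mu u-\eta\chi)$. Both boundary terms thus have the dissipative sign, and
$$H'\le-(\eta/C-Ch)\int_I(Z_t^2+Z_x^2)+C_h\varepsilon N^2.$$
So $N$ decays exponentially. From now on $h$ is fixed, and constants may depend on it.

**Proof of (20).** On $[\xi+h,L]$ all three speeds in (16) are bounded below by a positive constant. Put
$$\Theta(x)=\sup_{t\le T}e^{\nu t}(|r_+|+|r_-|+|V|)(t,x).$$
Integration along characteristics gives
$$\Theta(x)\le C\varepsilon(0)+C\Theta(\xi+h)+C\int_{\xi+h}^x\Theta.$$
Gronwall's inequality and (19) yield the second half of (20).

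At the sonic point,
$$d_-(\xi)=-2\bar\Gamma\bar c\,\bar n'/\bar n+\alpha/2>0.$$
Fix an interval around $\xi$ on which $d_-\ge d_-(\xi)/2$, and take $\nu\le d_-(\xi)/4$. Outside this interval, $\lambda_-$ has the sign of $x-\xi$ and is bounded away from zero. A backward $\lambda_-$ characteristic therefore never leaves $[0,L]$, and spends only a bounded time outside the interval. Integrating (17) gives (20) for $Y_-$.

A backward $\lambda_+$ characteristic reaches $t=0$ or $x=0$ in bounded time. At $x=0$, the condition $m_t=0$ and (18) give $|Y_+|\le C(|Y_-|+\rho)$. This gives (20) for $Y_+$, and Section 4.3 proves (a). ∎

### 6.2. Decelerating states

Put $q=\partial_xR_-$ and $W(n)=(c/n)^{1/2}$. Differentiating the equation for $R_-$ gives
$$\partial_-q=n-b-\tfrac\alpha2q-\tfrac\Gamma2q^2-\big((1-\tfrac\Gamma2)q+\tfrac\alpha2\big)\partial_xR_+.$$
Also $\partial_-n=-n\,\partial_xR_+$ and $W'/W=-(1-\Gamma/2)/n$. Hence
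$$y=Wq-\frac\alpha2\int_{n_s}^n\frac{W(r)}r\,dr\quad\text{satisfies}\quad \partial_-y=W\Big(n-b-\frac\alpha2q-\frac\Gamma2q^2\Big).\tag{25}$$

The right side is a concave quadratic polynomial in $y$, with coefficients continuous in $(n,x)$. At $(n_s,\xi)$ it has roots $y_1<0<y_2$, because $b(\xi)<n_s$. For the steady state, $x=\xi$ is a characteristic, so $\bar y(\xi)$ is a root. Since $\bar n'(\xi)>0$, we have $\bar R_-'(\xi)<0$, and thus $\bar y(\xi)=y_1$.

Fix a small $\sigma>0$ and $\varphi\in C_c^\infty$ with $\varphi(0)=0$ and $\varphi'(0)=1$. For small $h$, take the compatible data
$$n=\bar n,\qquad u=\bar u-\sigma h\,\varphi\big((x-\xi)/h\big).$$
They have $\varepsilon(0)\le C\sigma$ and $y(0,\xi)=y_*:=y_1-\sigma W(n_s)$.

There are a neighbourhood $\mathcal U$ of $(n_s,\xi)$ and $\kappa>0$, both independent of $h$, such that the right side of (25) is at most $-\kappa y^2$ whenever $y\le y_*$ and $(n,x)\in\mathcal U$. Put $T=1/(\kappa|y_1|)$, and suppose that a $C^1$ solution exists on $[0,T]$.

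The boundary conditions are $r_\pm=0$ at $0$ and $r_-=r_+$ at $L$. Also $|V|\le C\|r\|$, where $r=(r_+,r_-)$. While $\|r\|$ is small, integrating (16) along characteristics gives
$$\|r(t)\|\le\|r(0)\|+C\int_0^t\|r\|,$$
with $C$ independent of the derivatives of the solution. So $\|r\|\le C_Th$ on $[0,T]$ for small $h$.

The $\lambda_-$ characteristic $X(t)$ from $\xi$ satisfies $|X'|\le C(|X-\xi|+\|r\|)$, so $|X-\xi|\le C_Th$. For small $h$, the point $(n,X)$ therefore stays in $\mathcal U$. Then $y'\le-\kappa y^2$ along $X$, and $y\to-\infty$ by time $1/(\kappa|y_*|)<T$. This contradiction proves (b). ∎
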